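\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\io}{\int_\Omega}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dual}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{On a short existence proof for a 3D model of nematic
liquid crystals with stretching terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cavaterra and Rocca proved the existence of global weak solutions for a
three-dimensional nematic flow with stretching terms, whose potential is
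semiconvex and may grow arbitrarily fast. We prove their theorem using one
system of ordinary differential equations and one passage to the limit.
Neither the equations nor the potential are regularized, and no fixed point
argument, Minty argument or space-time interpolation is needed. The point
is that the approximate directors converge uniformly in space at almost
every time, so that the potential can be identified without any bound on
its growth. One more scalar equation covers time-dependent Dirichlet data.
\end{abstract}

\noindent
{\bf AMS (MOS) subject classification:} 35D30, 35Q35, 76A15, 76D03.

\section{Introduction}

Let $\Omega\subset\RR^3$ be a bounded domain with boundary $\Gamma$, and let
$0<T<\infty$. This note concerns the following system in
$Q=(0,T)\times\Omega$ for the velocity $u$, the pressure $p$ and the
director $d$ of a nematic liquid crystal:
\begin{align}
\label{S1}
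&\dive u=0,\\
\label{S2}
&\dt u+\dive(u\otimes u)+\nabla p
 =\dive\big(\mu(\nabla u+\nabla^Tu)-\Sigma\big)+f,\\
\label{S3}
&\dt d+u\cdot\nabla d-\alpha(\nabla u)d+(1-\alpha)(\nabla^Tu)d=-q,
\end{align}
where
\begin{equation}\label{defq}
q=-\Delta d+W'(d),\qquad
\Sigma=\nabla d\odot\nabla d-\alpha\,q\otimes d+(1-\alpha)\,d\otimes q .
\end{equation}
The viscosity $\mu>0$, the shape parameter $\alpha\in[0,1]$ and the force
$f$ are given, and the other physical constants are set equal to one, as in
\cite{CR}. We write $W'$ and $W''$ for the gradient and the Hessian of the
potential $W:\RR^3\to\RR$. Our conventions are
$(\nabla u)_{ij}=\partial_ju_i$, $\nabla^Tu=(\nabla u)^T$,
$(a\otimes b)_{ij}=a_ib_j$ and
$(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$.

The system was studied in \cite{SL,WXL} as an extension of the model of Lin
and Liu \cite{LL}. Its stretching terms in general destroy the maximum
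principle for $d$. Nevertheless, Cavaterra and Rocca \cite{CR} obtained
global weak solutions for large data and any viscosity. They add an
$r$-Laplacian to \eqref{S2}, smooth the convective term and discretize the
velocity alone. They then apply Schauder's theorem and take two successive
limits, the first by Minty's method. The same route is followed in
\cite{CRW} for general Leslie stresses. In the whole space and for the
quartic potential, Du and Wang \cite{DW} use retarded mollifiers instead.

The most direct earlier arguments known to us, and the closest to ours, are
those of Abels, Dolzmann and Liu \cite{ADL} for a $Q$-tensor model and of
Emmrich and Lasarzik \cite{EL} for the Ericksen--Leslie model. They
discretize both unknowns and project the molecular field $q$, which preserves
the energy law. We take this scheme from them. Their free energies have
polynomial growth, so their results do not contain the theorem of \cite{CR}.
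In \cite{EL}, the nonlinear terms are controlled by growth conditions and
Gagliardo--Nirenberg inequalities, and compactness comes from estimates of
the full time derivatives.

Our first observation is that these steps can be omitted for the present
system, and that no truncation of $W$ has to replace them. Semiconvexity
alone bounds the Galerkin directors $d_n$ in $L^2(0,T;H^2)$. Since $H^2$ is
compactly embedded in $C(\overline\Omega)$, a subsequence converges
uniformly in space at almost every time. This identifies the limit of the
molecular fields, although $W'(d_n)$ itself is never estimated. Following
Hopf \cite{Hopf}, we obtain compactness in time from one Fourier coefficient
at a time. Thus we need neither the Stokes operator nor bounds for the
projections in dual norms. The coupling terms are handled by H\"older's
inequality and the embedding $H^1\subset L^6$.

The second observation concerns time-dependent Dirichlet data. Here the
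energy balance contains the part of $W'(d_n)$ that the projection discards.
We make this term harmless by slowing down the boundary datum whenever that
part is large. Changes of time of this kind are classical for ordinary
differential equations (Sundman's transformation), but we have not seen one
used for this purpose.

\paragraph{Plan of the paper.}
Section~\ref{sec:model} describes the structure of the coupling and lists
the standard facts we use. Section~\ref{sec:main} contains the weak
formulation and the two existence theorems. The estimates are derived in
Section~\ref{sec:bounds}, and the proofs are completed in
Section~\ref{sec:approx}. No result of the papers on liquid crystals cited
above is assumed.

\section{Mathematical model}\label{sec:model}

We impose $u=0$ on $(0,T)\times\Gamma$, together with one of the conditions
\begin{align}
\label{neu}
\partial_\nu d&=0\quad\text{on }(0,T)\times\Gamma,\\
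\label{dir}
d&=h\quad\text{on }(0,T)\times\Gamma,
\end{align}
where $\nu$ is the outer normal. Throughout, $\Omega$ is of class $C^{1,1}$.

The symbols $L^p$, $H^k$ and $W^{k,p}$ denote spaces of scalar, vector or
matrix fields on $\Omega$. We write $(a,b)$ for the integral over $\Omega$ of
the scalar product of $a$ and $b$, and $\|\cdot\|$ for the $L^2$ norm. The
space $H^{-1}$ carries the norm dual to $\|\nabla\cdot\|$. We set
\[
\cV=\{v\in C_c^\infty(\Omega;\RR^3):\dive v=0\},\qquad
V_p=\{v\in W^{1,p}_0:\dive v=0\},\qquad V=V_2,
\]
and we denote by $H$ the closure of $\cV$ in $L^2$. The following facts are
standard; see \cite[Chap.~II]{Sohr} for (F1), and \cite[Chaps.~1, 2]{Gr}
for (F2) and (F3).
\begin{itemize}
\item[(F1)] $\cV$ is dense in $V_p$ for $1<p<\infty$, and $H$ is the
orthogonal complement of $\nabla H^1$ in $L^2$.
\item[(F2)] The embedding $H^1\subset L^6$ is continuous. The embeddings
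$H^1\subset L^2$ and $H^2\subset H^1\cap C(\overline\Omega)$ are compact.
The trace maps $H^2$ onto $H^{3/2}(\Gamma)$, and
$\partial_\nu:H^2\to H^{1/2}(\Gamma)$ is bounded.
\item[(F3)] On each of the domains $D_N=\{d\in H^2:\partial_\nu d=0\}$ and
$D_0=H^2\cap H^1_0$, the operator $-\Delta$ is nonnegative and self-adjoint
in $L^2$, with compact resolvent, and
$\|d\|_{H^2}\le C(\|\Delta d\|+\|d\|)$.
\end{itemize}

The two equations are coupled through the bilinear expression
\[
B(d,v)=v\cdot\nabla d-\alpha(\nabla v)d+(1-\alpha)(\nabla^Tv)d .
\]
By H\"older's inequality and (F2),
\begin{equation}\label{Bbound}
\|B(d,v)\|_{L^{3/2}}\le C\|d\|_{H^1}\|v\|_{H^1},\qquad
\|B(d,v)\|\le C\|d\|_{H^1}\|v\|_{W^{1,\infty}} .
\end{equation}
Equation \eqref{S3} reads $\dt d+B(d,u)+q=0$. The elastic force in
\eqref{S2} is given by the transpose of the same operator: if $d\in H^2$ and
$q,\Sigma$ are as in \eqref{defq}, then
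\begin{equation}\label{adj}
(\Sigma,\nabla v)=(q,B(d,v))\qquad\text{for all }v\in\cV .
\end{equation}
Indeed, the stretching terms on the two sides agree pointwise. For the
remaining term, integration by parts gives
\[
(q,v\cdot\nabla d)=(\nabla d\odot\nabla d,\nabla v)
+\io v\cdot\nabla\Big(\tfrac12|\nabla d|^2+W(d)\Big),
\]
and the last integral vanishes. Finally, the energy of the system is
\[
E(u,d)=\tfrac12\|u\|^2+\tfrac12\|\nabla d\|^2+\io W(d).
\]

\section{Main results}\label{sec:main}

\subsection{Weak formulation}

Let $q$ and $\Sigma$ be given by \eqref{defq}. We look for pairs $(u,d)$,
weakly continuous from $[0,T]$ to $L^2$, in the class
\begin{align}
\label{R1}
&u\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad
 \dt u\in L^2(0,T;W^{-1,3/2}),\\
\label{R2}
&d\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^{3/2}),\\
\label{R3}
&W(d)\in L^\infty(0,T;L^1),\qquad W'(d)\in L^2(Q).
\end{align}
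Such a pair is a \emph{weak solution} if $u(0)=u_0$ and $d(0)=d_0$, if the
chosen boundary condition for $d$ holds in the sense of traces, and if
\begin{align}
\label{W1}
&\dual{\dt u,\varphi}
=\big(u\otimes u-\mu(\nabla u+\nabla^Tu)+\Sigma,\nabla\varphi\big)
+\dual{f,\varphi}\quad\text{for all }\varphi\in V_3,\text{ a.e. in }(0,T),\\
\label{W2}
&\dt d+B(d,u)+q=0\quad\text{a.e. in }Q .
\end{align}
As usual when the pressure has been eliminated, $\dt u$ acts on solenoidal
fields. Thus the second condition in \eqref{R1} means that there is
$G\in L^2(0,T;W^{-1,3/2})$ with $\frac{d}{dt}(u,\varphi)=\dual{G,\varphi}$
for all $\varphi\in V_3$. This is the property obtained in \cite{CR}; see
also Remark~\ref{rem:dt}.

\subsection{Main existence theorems}

The hypotheses on $W$ and $f$ are those of \cite{CR}:
\begin{align}
\label{H1}
&W\in C^2(\RR^3),\qquad W\ge0,\\
\label{H2}
&W=W_1+W_2,\quad W_1\text{ convex},\quad W_2\in C^1(\RR^3),\quad
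W_2'\text{ Lipschitz},\\
\label{H3}
&f\in L^2(0,T;H^{-1}).
\end{align}
If $\kappa$ is the Lipschitz constant of $W_2'$, then
$W+\frac\kappa2|\cdot|^2$ is convex. We use \eqref{H2} only through the
resulting inequality $W''\ge-\kappa I$.

\begin{theorem}\label{thm1}
Assume \eqref{H1}--\eqref{H3}. Let $u_0\in H$ and $d_0\in H^1$, with
$W(d_0)\in L^1$. Then there is a weak solution with the Neumann condition
\eqref{neu}. Its energy $E(t)=E(u(t),d(t))$ satisfies
\begin{equation}\label{EI}
E(t)+\int_s^t\big(\mu\|\nabla u\|^2+\|q\|^2\big)\le E(s)+\int_s^t\dual{f,u}
\end{equation}
for all $s<t$ in a subset of $[0,T]$ of full measure which contains $0$.
After a change on a null set, $E$ has bounded variation, and
\begin{equation}\label{EId}
2\frac{dE}{dt}+2\|q\|^2+\mu\|\nabla u\|^2\le\frac1\mu\|f\|_{H^{-1}}^2
\end{equation}
both in the sense of distributions and almost everywhere in $(0,T)$.
\end{theorem}

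\begin{theorem}\label{thm2}
In addition to the hypotheses of Theorem~\ref{thm1}, let
\[
h\in H^1(0,T;H^{-1/2}(\Gamma))\cap L^\infty(0,T;H^{3/2}(\Gamma)),\qquad
h(0)=d_0|_\Gamma .
\]
Then there is a weak solution with the Dirichlet condition \eqref{dir}.
\end{theorem}

\begin{remark}
These statements contain the two existence theorems of \cite{CR}, where
$u_0$ is a divergence-free field in $H^1$. The condition $u_0\cdot\nu=0$ is
implicit there, since $u(0)=u_0$ forces $u_0\in H$. For an arbitrary
$u_0\in L^2$ one applies the theorems to the projection of $u_0$ onto $H$.
The initial condition then holds against solenoidal test functions.
\end{remark}

\section{A priori bounds}\label{sec:bounds}

Every $d\in D_N$ is bounded, so $W'(d)\in H^1$ and
\begin{equation}\label{key}
(W'(d),-\Delta d)=\sum_{i=1}^3\io\partial_id\cdot W''(d)\,\partial_id
\ge-\kappa\|\nabla d\|^2 .
\end{equation}
This inequality is classical in the theory of monotone operators, and it
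also enters the formal estimates of \cite{CR}.

We work directly in finite dimension. Let $X$ be a finite-dimensional
subspace of $\cV$. Let $Y\subset D_N$ be spanned by finitely many
eigenfunctions of $-\Delta$ and contain the constant fields, and let $P$ be
the $L^2$-orthogonal projection onto $Y$. We consider absolutely continuous
solutions $(u,d):[0,\tau]\to X\times Y$, with $\tau\le T$, of
\begin{align}
\label{G1}
(\dt u,v)&=(u\otimes u-\mu\nabla u,\nabla v)+(q,B(d,v))+\dual{f,v}
&&\text{for all }v\in X,\\
\label{G2}
(\dt d,w)&=-(B(d,u)+q,w)&&\text{for all }w\in Y,
\end{align}
where $q$ now denotes the projected field
\begin{equation}\label{G3}
q=-\Delta d+PW'(d)\in Y .
\end{equation}

\begin{proposition}\label{prop}
Every such solution satisfies
\begin{equation}\label{EE}
\frac{d}{dt}E(u,d)+\mu\|\nabla u\|^2+\|q\|^2=\dual{f,u}.
\end{equation}
If $E(u(0),d(0))+\|d(0)\|\le M$, then
\begin{gather}
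\label{A1}
\sup_{[0,\tau]}\big(\|u\|+\|d\|_{H^1}+\|W(d)\|_{L^1}\big)
+\int_0^\tau\big(\|\nabla u\|^2+\|q\|^2+\|d\|_{H^2}^2\big)\le C,\\
\label{A2}
\|(\dt u,v)\|_{L^2(0,\tau)}\le C\|v\|_{W^{1,\infty}},\qquad
\|(\dt d,w)\|_{L^2(0,\tau)}\le C\|w\|_{L^3}
\end{gather}
for all $v\in X$ and $w\in Y$. The constant $C$ depends on $M$ and on the
data, but not on $X$, $Y$ or $\tau$.
\end{proposition}

\begin{proof}
Choose $v=u$ and $w=q$, and add the two equations. The terms containing $B$
cancel, and $(u\otimes u,\nabla u)=0$. Since $\dt d\in Y$,
\[
(\dt d,q)=(\dt d,-\Delta d+W'(d))
=\frac{d}{dt}\Big(\tfrac12\|\nabla d\|^2+\io W(d)\Big).
\]
This proves \eqref{EE}. In view of
\begin{equation}\label{young}
2\dual{f,u}\le\mu\|\nabla u\|^2+\mu^{-1}\|f\|_{H^{-1}}^2,
\end{equation}
the three nonnegative terms of $E$ are bounded on $[0,\tau]$, and
$\|\nabla u\|$ and $\|q\|$ are bounded in $L^2(0,\tau)$.

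Next let $w$ be a constant unit vector in \eqref{G2}. Since $u$ vanishes on
$\Gamma$, we may integrate the stretching terms by parts and get
$|\frac{d}{dt}(d,w)|\le C(\|u\|\,\|\nabla d\|+\|q\|)$. Hence the mean value
of $d$ is bounded, and so is $\|d\|_{H^1}$ by Poincar\'e's inequality.

Since $\Delta d\in Y$, the projection disappears when we test \eqref{G3}
with $-\Delta d$. By \eqref{key},
\begin{equation}\label{lap}
\|\Delta d\|^2=(q,-\Delta d)-(W'(d),-\Delta d)
\le\|q\|\,\|\Delta d\|+\kappa\|\nabla d\|^2 .
\end{equation}
Together with (F3), this completes \eqref{A1}. Finally, \eqref{A2} follows
by inserting \eqref{Bbound} and \eqref{A1} into the right-hand sides of
\eqref{G1} and \eqref{G2}.
\end{proof}

\section{Approximations}\label{sec:approx}

By (F1) and the Gram--Schmidt process, there is an $L^2$-orthonormal
sequence $(v_j)$ in $\cV$ whose span is dense in $V_3$, and hence in $H$.
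Let $(w_j)$ be an orthonormal basis of $L^2$ made of eigenfunctions of
$-\Delta$ in $D_N$, with $w_1,w_2,w_3$ constant. Its span is dense in $D_N$,
and hence in $L^3$. For $n\ge3$, let $X_n$ and $Y_n$ be spanned by the first
$n$ elements of the two sequences, and let $P_n$ be the orthogonal
projection onto $Y_n$.

The energies of $P_nd_0$ need not be bounded. We therefore choose the
initial values by the usual resolvent smoothing.

\begin{lemma}\label{lem:init}
Along a sequence $n\to\infty$ there are $d_{0,n}\in Y_n$ such that
$d_{0,n}\to d_0$ in $H^1$ and $\limsup\io W(d_{0,n})\le\io W(d_0)$.
\end{lemma}

\begin{proof}
Let $e_\varepsilon=(I-\varepsilon\Delta)^{-1}d_0\in D_N$. Expansion in
eigenfunctions shows that $e_\varepsilon\to d_0$ in $H^1$ as
$\varepsilon\to0$. By Taylor's formula,
\begin{equation}\label{taylor}
\io W(e_\varepsilon)\le\io W(d_0)+(W'(e_\varepsilon),e_\varepsilon-d_0)
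+\frac\kappa2\|e_\varepsilon-d_0\|^2 .
\end{equation}
Since $e_\varepsilon-d_0=\varepsilon\Delta e_\varepsilon$, the middle term
is at most $\varepsilon\kappa\|\nabla e_\varepsilon\|^2$ by \eqref{key}.
For fixed $\varepsilon$, (F3) gives $P_ne_\varepsilon\to e_\varepsilon$ in
$H^2$, hence uniformly. It remains to take $\varepsilon=1/k$ and
$d_{0,n}=P_ne_{1/k}$, with $n=n(k)$ sufficiently large.
\end{proof}

From now on $n$ runs through this sequence. With $X=X_n$ and $Y=Y_n$,
equations \eqref{G1}--\eqref{G3} form a system of ordinary differential
equations in normal form. Its right-hand side is a continuous function of
the unknowns plus a square integrable function of time. As initial values we
take $d_{0,n}$ and the $L^2$ projection of $u_0$ onto $X_n$.
Carath\'eodory's theorem gives a local solution. By
Proposition~\ref{prop}, it extends to a solution $(u_n,d_n,q_n)$ on $[0,T]$
which satisfies \eqref{A1} and \eqref{A2} uniformly in $n$.

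The next lemma is Hopf's compactness argument \cite{Hopf}, based on an
inequality of Friedrichs--Ehrling type. We include its proof.

\begin{lemma}\label{lem:comp}
Let $K$ be a Hilbert space with orthonormal basis $(b_j)$. Let
$Z_1\subset Z\subset K$ be continuously embedded Banach spaces, the first
embedding being compact. Suppose that $(a_n)$ is bounded in
$C([0,T];K)\cap L^2(0,T;Z_1)$ and that, for each $j$, the functions
$(a_n,b_j)$, $n\ge j$, are bounded in $H^1(0,T)$. Then there is a weakly
continuous $a:[0,T]\to K$ such that, along a subsequence,
$a_n(t)\wto a(t)$ in $K$ for every $t$, and $a_n\to a$ in $L^2(0,T;Z)$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that
each $(a_n,b_j)$ converges uniformly on $[0,T]$. This gives $a$, its weak
continuity and the weak convergence. For every $\varepsilon>0$ there is $m$
such that
\[
\|z\|_Z\le\varepsilon\|z\|_{Z_1}+m\sum_{j\le m}|(z,b_j)|
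\qquad\text{for all }z\in Z_1 .
\]
Otherwise there would be $z_m$, bounded in $Z_1$, with $\|z_m\|_Z=1$ and
$(z_m,b_j)\to0$ for every $j$. A subsequence would converge in $Z$ to a
nonzero vector orthogonal to all $b_j$, which is absurd. Applied to
$a_n-a_k$, the inequality shows that $(a_n)$ is a Cauchy sequence in
$L^2(0,T;Z)$.
\end{proof}

\subsection{Passage to the limit as $n\to\infty$}\label{sec:limit}

We now prove Theorem~\ref{thm1}. Apply Lemma~\ref{lem:comp} to $u_n$ with
the spaces $V\subset H\subset H$, and to $d_n$ with the spaces
$H^2\subset H^1\cap C(\overline\Omega)\subset L^2$. Using also \eqref{A1},
we obtain along a subsequence
\begin{align}
\label{C1}
&u_n(t)\wto u(t),\quad d_n(t)\wto d(t)\quad
 \text{in }L^2,\text{ for every }t\in[0,T],\\
\label{C2}
&u_n\to u\ \text{ in }L^2(Q),\qquad
 d_n\to d\ \text{ in }L^2(0,T;H^1\cap C(\overline\Omega)),\\
\label{C3}
&u_n\wto u\ \text{ in }L^2(0,T;V),\quad
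 d_n\wto d\ \text{ in }L^2(0,T;H^2),\quad
 q_n\wto q\ \text{ in }L^2(Q).
\end{align}
After a further extraction, there is a set $S\subset(0,T)$ of full measure
such that
\begin{equation}\label{C4}
u_n(t)\to u(t)\ \text{ in }L^2,\qquad
d_n(t)\to d(t)\ \text{ in }H^1\text{ and uniformly},\qquad t\in S .
\end{equation}
The initial conditions follow from \eqref{C1}, and the boundary condition
\eqref{neu} from \eqref{C3}. The $L^\infty$ bounds in time in
\eqref{R1}--\eqref{R3} follow from \eqref{A1} and \eqref{C4}.

\medskip\noindent\emph{The potential.}
For $n\ge j$, \eqref{G3} gives
\[
(q_n+\Delta d_n,w_j)=(W'(d_n),w_j).
\]
The left-hand side converges weakly in $L^2(0,T)$ to $(q+\Delta d,w_j)$. By
\eqref{C4}, the right-hand side converges at every $t\in S$ to
$(W'(d),w_j)$. A weak limit and an almost everywhere limit coincide, by
Egorov's theorem. Since $j$ is arbitrary,
\[
W'(d)=q+\Delta d\in L^2(Q).
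\]
Thus $q$ is the field defined in \eqref{defq}, and \eqref{R3} holds.

\medskip\noindent\emph{The equations.}
By \eqref{Bbound}, \eqref{C2} and \eqref{C3},
\begin{gather*}
u_n\otimes u_n\to u\otimes u\ \text{ in }L^1(Q),\qquad
B(d_n,v_j)\to B(d,v_j)\ \text{ in }L^2(Q),\\
B(d_n,u_n)\wto B(d,u)\ \text{ in }L^1(0,T;L^{3/2}).
\end{gather*}
We may therefore take $v=v_j$ and $w=w_j$ in \eqref{G1} and \eqref{G2},
integrate over $(0,t)$, and let $n\to\infty$.

By \eqref{Bbound}, $B(d,u)+q\in L^2(0,T;L^{3/2})$. Since the $w_j$ span a
dense subspace of $L^3$, the limit of \eqref{G2} is
\[
d(t)=d_0-\int_0^t\big(B(d,u)+q\big).
\]
This gives \eqref{W2} and completes \eqref{R2}.

For any $\varphi\in W^{1,3}_0$, let $\dual{G,\varphi}$ be the right-hand
side of \eqref{W1}. Then $G\in L^2(0,T;W^{-1,3/2})$, because
\[
\|u\otimes u+\Sigma\|_{L^{3/2}}\le
\|u\|\,\|u\|_{L^6}+\|\nabla d\|\,\|\nabla d\|_{L^6}+\|d\|_{L^6}\|q\|,
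\]
and in each product the first factor lies in $L^\infty(0,T)$ and the second
in $L^2(0,T)$. By \eqref{adj} and the identity $(\nabla^Tu,\nabla v_j)=0$,
the limit of \eqref{G1} is
\[
(u(t)-u_0,\varphi)=\int_0^t\dual{G,\varphi}\qquad\text{for }\varphi=v_j .
\]
By density this holds for all $\varphi\in V_3$. This gives \eqref{W1} and
completes \eqref{R1}.

\medskip\noindent\emph{The energy inequality.}
By \eqref{C4}, $E(u_n(t),d_n(t))\to E(t)$ for $t\in S$. By
Lemma~\ref{lem:init}, $\limsup E(u_n(0),d_n(0))\le E(0)$. Integrate
\eqref{EE} between two points $s<t$ of $S\cup\{0\}$. Then \eqref{C3} and the
weak lower semicontinuity of norms give \eqref{EI}. By \eqref{young}, the
function
\[
t\mapsto2E(t)+\int_0^t\big(2\|q\|^2+\mu\|\nabla u\|^2
-\mu^{-1}\|f\|_{H^{-1}}^2\big)
\]
is nonincreasing on $S$. Being bounded there, it agrees on $S$ with a
nonincreasing function on $[0,T]$. This gives \eqref{EId} in both senses,
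and Theorem~\ref{thm1} is proved.\qed

\subsection{The Dirichlet case}

We turn to Theorem~\ref{thm2}. Now $(w_j)$, $Y_n$ and $P_n$ refer to the
eigenfunctions of $-\Delta$ in $D_0$, whose span is again dense in $L^3$.

\medskip\noindent\emph{The lifting.}
Let $g(t)$ be the harmonic extension of $h(t)$. By (F2) and (F3), a harmonic
field $a\in H^2$ satisfies $\|a\|_{H^2}\le C\|a\|_{H^{3/2}(\Gamma)}$.
Moreover, if $\psi\in D_0$ solves $\Delta\psi=a$, then Green's formula gives
\[
\|a\|^2=\int_\Gamma a\cdot\partial_\nu\psi
\le C\|a\|_{H^{-1/2}(\Gamma)}\|a\| .
\]
Hence $g\in L^\infty(0,T;H^2)\cap H^1(0,T;L^2)$; we write $g'$ for its time
derivative. It follows that $\|g(t)\|_{H^2}\le C$ for every $t\in[0,T]$ and,
by compactness, that $g$ is continuous with values in
$H^1\cap C(\overline\Omega)$. We extend $g$ continuously by constants
outside $[0,T]$.

Let $d=g(s)+z$ with $s\in\RR$ and $z\in D_0$. Then $\Delta d=\Delta z$ and
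$W'(d)-W'(g(s))\in H^1_0$. In place of \eqref{key} we obtain, with $g=g(s)$,
\begin{align}
\nonumber
(W'(d),-\Delta z)
&=\sum_{i=1}^3\big(W''(d)\partial_id-W''(g)\partial_ig,\partial_id\big)
 -(W'(g),\Delta z)\\
\label{keyD}
&\ge-C\big(1+\|\nabla z\|^2+\|\Delta z\|\big).
\end{align}

To choose the initial values, put $z_0=d_0-g(0)\in H^1_0$,
$z_\varepsilon=(I-\varepsilon\Delta)^{-1}z_0\in D_0$ and
$e_\varepsilon=g(0)+z_\varepsilon$. Then $z_\varepsilon\to z_0$ in $H^1$.
By \eqref{keyD}, the middle term of \eqref{taylor} is at most
$C\varepsilon(1+\|\nabla z_\varepsilon\|^2)+C\|z_\varepsilon-z_0\|$, which
tends to zero. As in Lemma~\ref{lem:init}, we find $z_{0,n}\in Y_n$ such
that $z_{0,n}\to z_0$ in $H^1$ and $\io W(g(0)+z_{0,n})$ is bounded.

\medskip\noindent\emph{The scheme.}
We omit the index $n$ on the unknowns. We seek $u(t)\in X_n$ and
\[
d(t)=g(s(t))+z(t),\qquad z(t)\in Y_n,\quad z(0)=z_{0,n},
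\]
with $u(0)$ as before. They are to satisfy \eqref{G1}--\eqref{G3}, while the
scalar $s$ obeys
\begin{equation}\label{clock}
s'=\frac1{1+\|r\|^2},\qquad s(0)=0,\qquad\text{where }r=(I-P_n)W'(d).
\end{equation}
Note that $q\in Y_n$ still holds, because $\Delta d=\Delta z$. Since
$z=P_nd-P_ng(s)$, this is a system in normal form for $(u,P_nd,s)$, and its
right-hand side is again continuous in the unknowns. So it has a local
solution.

The function $s$ is of class $C^1$ and $0<s'\le1$. Consequently
$0\le s(t)\le t$ and $\dt d=\dt z+s'g'(s)$. By a change of variable, the
function $\rho=\sqrt{s'}\,\|g'(s)\|$ satisfies
\[
\int_0^t\rho^2\le\int_0^T\|g'\|^2 .
\]

\medskip\noindent\emph{The estimates.}
Let $\widetilde E=\frac12\|u\|^2+\frac12\|\nabla z\|^2+\io W(d)$. On compact
intervals of existence $d$ is bounded, so the chain rule applies. Since
$\dt z\in Y_n$ and $W'(d)-q=\Delta z+r$, it gives
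\begin{align*}
\frac{d}{dt}\Big(\tfrac12\|\nabla z\|^2+\io W(d)\Big)
&=(q,\dt z)+s'(W'(d),g'(s))\\
&=(q,\dt d)+s'(\Delta z+r,g'(s)).
\end{align*}
By \eqref{clock}, $\sqrt{s'}\le1$ and $\sqrt{s'}\,\|r\|\le1$. Choosing $v=u$
and $w=q$ as before, we find
\[
\frac{d\widetilde E}{dt}+\mu\|\nabla u\|^2+\|q\|^2
\le\dual{f,u}+(\|\Delta z\|+1)\rho .
\]
The identity in \eqref{lap}, combined with \eqref{keyD}, yields
$\|\Delta z\|\le C(1+\|q\|+\|\nabla z\|)$. Hence, by Young's inequality,
\[
\frac{d\widetilde E}{dt}+\frac\mu2\|\nabla u\|^2+\frac12\|q\|^2
\le C\big(1+\widetilde E+\rho^2+\|f\|_{H^{-1}}^2\big).
\]
Gronwall's lemma, Poincar\'e's inequality for $z$ and (F3) now give
\eqref{A1}, uniformly in $n$. As before, \eqref{A2} follows and the solution
extends to $[0,T]$.

\medskip\noindent\emph{The limit.}
The derivation of \eqref{C1}--\eqref{C4}, the identification of the
potential and the passage to the limit in the equations used only
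\eqref{G1}--\eqref{G3}, the bounds \eqref{A1}--\eqref{A2} and the
convergence of the initial values. They apply unchanged and give
\eqref{R1}--\eqref{W2} and the initial conditions.

It remains to check \eqref{dir}. For $t\in S$,
\[
\|r_n(t)\|\le\|W'(d_n(t))-W'(d(t))\|+\|(I-P_n)W'(d(t))\|\to0 .
\]
By \eqref{clock} and dominated convergence, $s_n(t)\to t$ for every $t$.
Thus, for $t\in S$, the field $d(t)-g(t)$ is the limit in $H^1$ of
$z_n(t)\in H^1_0$. This proves Theorem~\ref{thm2}.\qed

\begin{remark}\label{rem:dt}
This remark is not used in the proofs. It explains why $\dt u$ in \eqref{R1}
has to be tested with solenoidal fields. Let $\Omega$ be a ball,
$\alpha=\frac12$, $W=0$ and $u_0=d_0=0$. Testing \eqref{W2} with $d$ gives
$d=0$. Suppose that for every $f$ there were a solution whose full
distributional derivative $\dt u$ lies in $L^2(0,T;W^{-1,3/2})$.

Every $v\in L^2(0,T;V)\cap H^1(0,T;V')$ with $v(0)=0$ solves the Stokes
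system for some $f$ as in \eqref{H3}. For the corresponding $u$, the
difference $u-v$ solves the Stokes system with zero initial value and force
$-u\cdot\nabla u\in L^{5/4}(Q)$. By maximal regularity \cite{GS}, such a
solution has its time derivative in $L^{5/4}(Q)$. Fix
$\zeta\in C_c^\infty(\Omega;\RR^3)$ with $\io\zeta\ne0$. The map
$v\mapsto(v,\zeta)$ then takes values in $W^{1,5/4}(0,T)$, and it is bounded
by the closed graph theorem. Taking $v=k^{-1}\sin(kt)\varphi$ and letting
$k\to\infty$, we get $|(\varphi,\zeta)|\le C\|\varphi\|_{V'}$ for all
$\varphi\in V$. So there is $\xi\in V$ such that $\zeta-\xi$ is
$L^2$-orthogonal to $V$, and hence curl-free. This leads to the
contradiction
\[
2\io\zeta=\io x\times\curl\zeta=\io x\times\curl\xi=2\io\xi=0 .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADL}
H.~Abels, G.~Dolzmann and Y.~Liu,
Well-posedness of a fully coupled Navier--Stokes/$Q$-tensor system with
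inhomogeneous boundary data,
\emph{SIAM J. Math. Anal.} {\bf 46} (2014); arXiv:1311.3443.

\bibitem{CR}
C.~Cavaterra and E.~Rocca,
On a 3D isothermal model for nematic liquid crystals accounting for
stretching terms,
\emph{Z. Angew. Math. Phys.} {\bf 64} (2013); arXiv:1107.3947.

\bibitem{CRW}
C.~Cavaterra, E.~Rocca and H.~Wu,
Global weak solution and blow-up criterion of the general Ericksen--Leslie
system for nematic liquid crystal flows,
\emph{J. Differential Equations} {\bf 255} (2013); arXiv:1212.0043.

\bibitem{DW}
H.~Du and C.~Wang,
Partial regularity of a nematic liquid crystal model with kinematic
transport effects, arXiv:2006.13174.

\bibitem{EL}
E.~Emmrich and R.~Lasarzik,
Existence of weak solutions to the Ericksen--Leslie model for a general
class of free energies,
\emph{Math. Methods Appl. Sci.} {\bf 41} (2018); arXiv:1711.10277.

\bibitem{GS}
Y.~Giga and H.~Sohr,
Abstract $L^p$ estimates for the Cauchy problem with applications to the
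Navier--Stokes equations in exterior domains,
\emph{J. Funct. Anal.} {\bf 102} (1991), 72--94.

\bibitem{Gr}
P.~Grisvard,
\emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{Hopf}
E.~Hopf,
\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen,
\emph{Math. Nachr.} {\bf 4} (1951), 213--231.

\bibitem{LL}
F.-H.~Lin and C.~Liu,
Nonparabolic dissipative systems modeling the flow of liquid crystals,
\emph{Comm. Pure Appl. Math.} {\bf 48} (1995), 501--537.

\bibitem{Sohr}
H.~Sohr,
\emph{The Navier--Stokes Equations. An Elementary Functional Analytic
Approach}, Birkh\"auser, Basel, 2001.

\bibitem{SL}
H.~Sun and C.~Liu,
On energetic variational approaches in modeling the nematic liquid crystal
flows, \emph{Discrete Contin. Dyn. Syst.} {\bf 23} (2009), 455--475.

\bibitem{WXL}
H.~Wu, X.~Xu and C.~Liu,
Asymptotic behavior for a nematic liquid crystal model with different
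kinematic transport properties,
\emph{Calc. Var. Partial Differential Equations} {\bf 45} (2012);
arXiv:0901.1751.

\end{thebibliography}
\end{document}
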